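\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}

\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\E{{\mathbb E}}
\newcommand\CC{{\mathcal C}}
\newcommand\DD{{\mathcal D}}
\newcommand\MM{{\mathcal M}}
\newcommand\PP{{\mathcal P}}
\newcommand\eps{\varepsilon}
\newcommand\one{{\mathbf 1}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The critical connectivity of time elapsed\\ neuron network models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how weak the connectivity of an excitatory time elapsed neuron network must be for all solutions to relax to a steady state. Let $\chi$ be the peak of the linear response of an isolated neuron, whose firing rate is only assumed to be locally integrable and to give a finite mean interspike interval. If the Lipschitz constant of the coupling is less than $1/(20\chi)$, the network relaxes for every delay distribution and every initial datum. Above $1/\chi$, some coupling and some delay produce a periodic solution. A weak connectivity regime thus exists if and only if the interspike interval has finite variance. For rates that increase with age, the critical value is of order $\sigma^2$, where $\sigma$ is the coefficient of variation of the interspike interval. For log-concave interspike densities it equals $(2\pi^2+o(1))\sigma^2$ as $\sigma\to0$, with or without delay.
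\end{abstract}

\noindent\textbf{Keywords.} Time elapsed model, renewal equation, critical connectivity, delay, entropy dissipation, periodic solutions.

\smallskip
\noindent\textbf{AMS Subject Classification.} 35B40, 35B10, 45G10, 60K05, 92B20

\tableofcontents

\section{Introduction}

In the time elapsed model \cite{Gerstner,PPS1,PPS2}, a neuron is described by its age $x\ge0$, the time since its last spike. The probability density $f(t,x)$ of ages solves
\begin{subequations}\label{eq:model}
\begin{align}
&\partial_tf+\partial_xf+a(x,\eps m(t))f=0,\qquad f(0,\cdot)=f_0,\\
&f(t,0)=p(t)=\int_0^\infty a(x,\eps m(t))f(t,x)\,dx,\qquad m(t)=\int_{[0,\infty)}p(t-y)\,b(dy).
\end{align}
\end{subequations}
Here $a$ is the firing rate, $\eps\ge0$ the connectivity, $p$ the flux of spikes and $m$ the network activity. The delay distribution $b$ is any probability measure on $\R_+=[0,\infty)$, the case without delay being $b=\delta_0$. A \emph{datum} consists of a probability density $f_0$ and a bounded history $p_-\ge0$, which prescribes $p$ on $(-\infty,0)$. A solution is a pair $(f,p)$ with $0\le p\in L^1_{\rm loc}$ and $f$ given by the method of characteristics; it has mass one at all times. A steady state is a time independent solution $(F,M)$.

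Mischler and Weng \cite{MW} considered rates $a\in W^{2,\infty}$ that are nondecreasing in both variables, with $a(\infty,0)>0$, and delays that are either $\delta_0$ or a smooth density with an exponential moment. They proved exponential relaxation to a unique steady state for $\eps$ below a threshold $\eps_0$, which comes from a perturbation argument and is not quantified. Our purpose is to find the size of this threshold, and the exact condition under which it is positive.

We make two assumptions. The first one is on the rate $h:=a(\cdot,0)\ge0$ of an isolated neuron:
\begin{equation}\label{H1}
h\in L^1_{\rm loc}(\R_+),\qquad \tau:=\int_0^\infty S(x)\,dx<\infty,\qquad S(x):=e^{-\int_0^xh}.
\end{equation}
It says that the isolated neuron has a steady state. Its interspike interval $T$ has density $K:=hS$, mean $\tau$ and coefficient of variation $\sigma:=(\operatorname{Var}T)^{1/2}/\tau\in(0,\infty]$. The second one is that the measurable function $a$ is excitatory and Lipschitz in the activity:
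\begin{equation}\label{H2}
a(x,\mu)\ge h(x),\qquad |a(x,\mu)-a(x,\mu')|\le L|\mu-\mu'|,\qquad \ell:=\eps L.
\end{equation}
The dimensionless number $\ell$ measures the coupling. With $\hat u(\omega):=\int e^{-i\omega x}u(x)\,dx$, we set
\begin{equation}\label{def:chi}
R(\omega):=\frac1{1-\hat K(\omega)}-\frac1{i\omega\tau},\qquad \chi=\chi(h):=\sup_{\omega\ne0}|R(\omega)|.
\end{equation}
The function $R$ is the linear response of $p$ to a small increase of the firing rate at frequency $\omega$. We will see that $\chi<\infty$ exactly when $\sigma<\infty$.

\begin{theorem}\label{th:relax}
Assume \eqref{H1}, \eqref{H2} and $\ell\chi<1/20$. There is a unique steady state $(F,M)$. For every delay distribution and every datum, \eqref{eq:model} has a unique solution, and
$$\|f(t)-F\|_{L^1}\to0\quad\hbox{as }t\to\infty.$$
If moreover $\liminf_{x\to\infty}h(x)>0$ and $b$ has an exponential moment, then
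$$\|f(t)-F\|_{L^1}\le Ce^{\alpha t},\qquad\forall\,t\ge0,$$
where $\alpha<0$ and $C$ depend only on $h$, $b$, $\ell$ and $\|p_-\|_\infty$.
\end{theorem}

Since $L$ may be any upper bound on the Lipschitz constant, the constants are uniform for $\eps\le\eps_0$ whenever $\eps_0L\chi<1/20$. In particular Theorem~\ref{th:relax} contains \cite[Theorem 1.2]{MW}. Its smallness condition has the right order for each individual $h$.

\begin{theorem}\label{th:per}
Assume \eqref{H1} and $\ell\chi>1$, where $\chi=\infty$ is allowed. There are a delay density $b\in C_c^\infty(0,\infty)$ and a smooth function $g$, constant near infinity, with $g(0)=0$ and $0\le g'\le\ell$, such that \eqref{eq:model} with $a(x,\eps m)=h(x)+g(m)$ has a nonconstant time periodic solution.
\end{theorem}

If $h$ satisfies the assumptions of \cite{MW}, so do this rate and this delay. We define the \emph{critical connectivity} $\ell_*(h)$ as the supremum of the $\ell$ with the following property: for every rate satisfying \eqref{H2} and nondecreasing in $\mu$, and for every delay distribution, all solutions converge to one steady state. The two theorems give
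\begin{equation}\label{eq:crit}
\frac1{20\,\chi(h)}\le\ell_*(h)\le\frac1{\chi(h)},\qquad\hbox{and}\qquad \ell_*(h)>0\iff\operatorname{Var}T<\infty.
\end{equation}
One would like to have $\ell_*=1/\chi$. This is false in general, already for $h\equiv1$ (Remark~\ref{rem:counter}). Our last result shows that it becomes true for neurons that fire regularly.

\begin{theorem}\label{th:sharp}
Assume \eqref{H1}.

\noindent{\rm(i)} If $h$ is nondecreasing, then $c\,\sigma^2\le\ell_*(h)\le C\sigma^2$, with universal constants $c,C>0$.

\noindent{\rm(ii)} For every $\lambda\in(0,1)$ there is $\sigma_0>0$, depending only on $\lambda$, such that the following holds whenever $K$ is log-concave and $\sigma\le\sigma_0$.
\begin{itemize}
\item[{\rm(a)}] If $a$ satisfies \eqref{H2}, is nondecreasing in $\mu$, and $\ell\le(1-\lambda)2\pi^2\sigma^2$, then all the conclusions of Theorem~\ref{th:relax} hold.
\item[{\rm(b)}] If $\ell\ge(1+\lambda)2\pi^2\sigma^2$, then there is $g$ as in Theorem~\ref{th:per} for which the model without delay has a nonconstant periodic solution.
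\end{itemize}
\end{theorem}

Thus $\ell_*\sim2\pi^2\sigma^2\sim1/\chi$ in the log-concave class, which contains the Gamma and Weibull laws with shape parameter at least one. It also contains the refractory rate $h=a_0\one_{x>x_0}$, for which $\ell_*\sim2\pi^2(a_0x_0)^{-2}$ as $a_0x_0\to\infty$.

Since \cite{PPS1,PPS2,MW}, relaxation for weak coupling has been extended in several ways. Mischler, Qui\~ninao and Weng \cite{MQW} treated nonsmooth rates. Ca\~nizo and Yolda\c s \cite{CY} obtained, without delay and by Doeblin's theorem, an explicit threshold that is exponentially small in the length of the refractory period. Perthame, Rieutord and Salort \cite{PRS} settled the inhibitory case without delay. For a discrete delay and $0<a_0\le a\le a_1$, they also proved convergence when $\ell(1+3a_1/a_0)<1$. The work closest to Theorem~\ref{th:relax} is that of C\'aceres, Ca\~nizo and Torres \cite{CCT1}. It covers bounded Lipschitz rates with $a\ge a_0\one_{x>x_0}$, and delays that are discrete or have an exponential or algebraic tail, under a smallness condition involving $\|a\|_\infty$ and the spectral gap of the linear equation. All these conditions are only sufficient, and they concern bounded rates with exponentially decaying survival function. On the linear side, the role of the response function, of the noise level and of the delay goes back to Gerstner \cite{Gerstner}, and stability criteria for discrete delays are proved in \cite{CCT2}. What we add is that the \emph{global nonlinear} threshold is governed by this linear quantity.

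We do not treat inhibitory couplings, which \cite{CY,PRS,CCT1} allow, nor the moving threshold rates of \cite{PPS1,MQW}, and we give no algebraic rates of convergence. The factor $20$ is not optimized, and the exact value of $\ell_*$ for a general $h$ remains open.

Our proof of Theorem~\ref{th:relax} uses no spectral gap. It is a small gain argument in $L^2$ of time, in the spirit of \cite{Zames}. Conservation of mass and the renewal equation give two estimates on $p-M$, which Plancherel's theorem combines with a loss of exactly $\chi$. Lorden's inequality \cite{Lorden} provides the a priori bounds. To reach the constant $2\pi^2$ we test the renewal equation against a logarithm, as in the relative entropy method \cite{MMP}. We then bound the dissipation from below by convex duality, in the manner of Donsker and Varadhan \cite{DV}, with a test function chosen so that the cubic term cancels. The periodic solutions come from a Hopf type bifurcation argument applied to an explicit formula.

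Theorem~\ref{th:relax} is proved in Section~\ref{sec:weak}, Theorem~\ref{th:per} in Section~\ref{sec:per} and Theorem~\ref{th:sharp} in Section~\ref{sec:reg}.

\section{Weak connectivity regime for a general firing rate}\label{sec:weak}

A change of the time unit leaves $\ell$, $\sigma$ and $\chi$ unchanged, so from now on $\tau=1$. Functions on $\R_+$ are extended by zero, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ refer to $L^2(\R)$. We set
$$r(x,m):=a(x,\eps m)-h(x)\in[0,\ell m],\qquad S_2(x):=\int_x^\infty S,\qquad V:=\int_0^\infty xS\,dx=\frac{1+\sigma^2}2 .$$
Note that $\int S_2=V$. Since $1-\hat K=i\omega\hat S$, we have
\begin{equation}\label{eq:bezout}
1=\hat S+R\,(1-\hat K).
\end{equation}

\begin{lemma}\label{lem:chi}
There holds $\chi\ge\max\{1,\,V,\,(2\pi^2\sigma^2)^{-1}-(2\pi)^{-1}\}$. If $V<\infty$, then $|R(\omega)|\le2V$ for $|\omega|\le1/(2V)$, and $\chi<\infty$.
\end{lemma}

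\begin{proof}
The function $\hat K$ is continuous, differs from $1$ for $\omega\neq0$ and vanishes at infinity. Hence $R$ is bounded away from the origin and tends to $1$ at infinity. As $|1-\hat K|\le|\omega|$, we have $\Re R\ge\omega^{-2}\E(1-\cos\omega T)$, and Fatou's lemma gives $\chi\ge V$. The third bound follows from $|1-\hat K(2\pi)|=|1-\E e^{-2\pi i(T-1)}|\le2\pi^2\sigma^2$. Finally $R=(1-\hat S)/(i\omega\hat S)$ and $|1-\hat S|\le|\omega|V$.
\end{proof}

In the rest of this section we only assume \eqref{H1}, \eqref{H2} and
\begin{equation}\label{eq:small}
\ell V<1/20,
\end{equation}
which follows from $\ell\chi<1/20$ and implies $\ell<1/10$. We call \emph{exponential case} the setting of the second part of Theorem~\ref{th:relax}. In that case $S(x+t)\le Ce^{-ct}S(x)$ for some $c>0$. The bounds and rates below depend only on $h$, $b$, $\ell$ and $\|p_-\|_\infty$, except that, outside the exponential case, rates of convergence may also depend on $f_0$.

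\subsection{The stationary and evolution problems}

A steady state has the form
$$F=MS\bar G,\qquad \bar G(x):=\exp\Bigl(-\int_0^xr(y,M)\,dy\Bigr),$$
with $M$ such that $\int F=1$. Since $1-\ell Mx\le\bar G\le1$, the integral of $F$ is a continuous function of $M$ lying between $M(1-\ell VM)$ and $M$. We may therefore fix a steady state with
\begin{equation}\label{eq:M}
1\le M\le1.1,\qquad M-1\le\ell VM^2.
\end{equation}
Its uniqueness will follow from the convergence of all solutions.

To solve \eqref{eq:model}, choose $t_*>0$ with $\int_0^{t_*}h\le1/10$ and $t_*\|p_-\|_\infty\le2$. We build $p$ successively on the intervals $I=[kt_*,(k+1)t_*]$, with $\int_Ip\le2$. Any candidate with this bound yields an activity with $\int_Im\le4$. A neuron that fires in $I$ then fires again in $I$ with probability at most $1/10+4\ell<1/2$. So the linear problem with this $m$ has a unique solution, and $\int_Ip<2$. For two activities, the difference $f_1-f_2$ solves the first linear problem with a source of $L^1_x$ norm at most $\ell|m_1-m_2|$, and the same quantity bounds the extra term in the boundary condition. Hence
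$$\|p_1-p_2\|_{L^1(I)}\le\tfrac12\|p_1-p_2\|_{L^1(I)}+2\ell\|m_1-m_2\|_{L^1(I)},$$
and we have a contraction of ratio $4\ell$. By continuity in the right end point of $I$, every solution satisfies $\int_Ip<2$. This proves existence and uniqueness, and shows that $\int_t^{t+1}p$ is bounded.

We say that a function $u$ on $\R$ is \emph{negligible} if $\int_t^{t+1}|u|$ is bounded and tends to $0$ as $t\to+\infty$, exponentially fast in the exponential case. This property is preserved by convolution with a finite measure on $\R_+$, provided the measure has an exponential moment in the exponential case. Moreover $S*u$ and $S_2*u$ then tend to $0$ pointwise, exponentially fast in the exponential case, because $S$ and $S_2$ are monotone. We set
$$N(x):=\tfrac52(x+2V),\qquad\hbox{so that}\quad\int_0^\infty SN=\tfrac{15}2V.$$

\begin{lemma}\label{lem:apriori}
There are $t_0\ge0$ and $C_0\ge2$ such that $\int_Jp\le N(|J|)$ for every interval $J\subset[t_0,\infty)$, and $(p-C_0)_+$ is negligible.
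\end{lemma}

\begin{proof}
{\sl Step 1.} For $t\ge0$, let $K_t(s):=\int f(t,y)K(y+s)S(y)^{-1}dy$, a probability density on $\R_+$. Since $0\le r\le\ell m$, we have for $s>t$
\begin{equation}\label{eq:sub}
p(s)\le\ell m(s)+K_t(s-t)+\int_t^sK(s-s')p(s')\,ds'.
\end{equation}
Let $U:=\sum_{k\ge0}K^{*k}$ be the renewal measure. Lorden's inequality \cite{Lorden} states that $U([0,x])\le x/\E T+\E T^2/(\E T)^2$, which is $x+2V$ here. Iterating \eqref{eq:sub}, we find that $y(t):=\int_t^{t+2V}p$ satisfies $y\le4V(1+\ell\,b*y)$ on $\R_+$. With $\theta:=4\ell V<1/5$, a second iteration gives
$$y(t)\le\frac{4V}{1-\theta}+\|y\|_\infty\sum_{k\ge0}\theta^k\,b^{*k}((t,\infty)).$$
So $y\le5V$ on some half line $[t_0,\infty)$. We conclude by covering $J$ with at most $1+|J|/(2V)$ intervals of length $2V$.

{\sl Step 2.} Write $K=K^\flat+K^\sharp$ with nonnegative terms, $K^\flat$ bounded with compact support and $\int K^\sharp\le1/2$. Then $K^\flat*p$ is bounded, and \eqref{eq:sub} with $t=0$ gives $p\le C+K_0+\kappa_0*p$ on $\R$, where $\kappa_0:=\ell b+K^\sharp$ has mass less than one. Hence $p\le C_0+\sum_{k\ge0}\kappa_0^{*k}*K_0$. The last sum is negligible, because $K_0$ is and because $\sum_k\kappa_0^{*k}$ is a finite measure, with an exponential moment in the exponential case.
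\end{proof}

\subsection{Reduction to a coercivity estimate}

To any function $p\ge0$ on $\R$ with $\sup_t\int_t^{t+1}p<\infty$ we associate $m:=b*p$ and
$$G(t,x):=\exp\Bigl(-\int_0^xr(x-y,m(t-y))\,dy\Bigr),\qquad f[p](t,x):=p(t-x)S(x)G(t,x),$$
$$\MM[p]:=\int_0^\infty f[p]\,dx,\qquad\PP[p]:=\int_0^\infty\bigl(h(x)+r(x,m)\bigr)f[p]\,dx.$$
The \emph{defect} of $p$ is $e[p]=(e_1,e_2):=(\MM[p]-1,\;p-\PP[p])$. We have $f[M]=F$ and $e[M]=0$.

Let $p^*$ be another such function, with $p^*\le C_0$, and let $d:=|p-p^*|$. Then $|G-G^*|\le\ell\int_0^x(b*d)(t-y)\,dy$, so that
\begin{equation}\label{eq:lipf}
\int|f[p]-f[p^*]|\,dx\le S*d+C_0\ell\,S_2*b*d.
\end{equation}
In the same way $\int h|f[p]-f[p^*]|\,dx\le K*d+C_0\ell\,S*b*d$. The terms containing $r$ differ by at most $\ell(b*d)\MM[p]+\ell C_0\int|f[p]-f[p^*]|\,dx$. Therefore
\begin{equation}\label{eq:lipe}
|e[p]-e[p^*]|\le C\,\kappa*d,\qquad\kappa:=(\delta_0+K+S+S_2)*(\delta_0+b),
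\end{equation}
with $C$ depending on $C_0$ and $\sup S*p$.

Let $\CC=\CC(C_0)$ be the set of functions $p:\R\to[0,C_0]$ such that $p-M$ has compact support and
\begin{equation}\label{eq:class}
\int_Jp\le N(|J|)\ \hbox{ for every interval }J,\qquad S*p\le4.
\end{equation}
The first bound passes to $m=b*p$, and so it implies
\begin{equation}\label{eq:1-G}
0\le1-G(t,x)\le\ell N(x).
\end{equation}

\begin{proposition}\label{prop:red}
Assume \eqref{eq:small}. Suppose that for every $C_0\ge2$ there is $C=C(h,\ell,C_0)$ such that
\begin{equation}\label{eq:coer}
\|p-M\|\le C\|e[p]\|,\qquad\forall\,p\in\CC.
\end{equation}
Then all the conclusions of Theorem~\ref{th:relax} hold.
\end{proposition}

\begin{proof}
{\sl Step 1. Truncation.} Let $(f,p)$ be a solution. We have $f=f[p]$ for $x<t$. For $x>t$ we have $f\le f_0(x-t)S(x)/S(x-t)$ and $f[p]\le\|p_-\|_\infty S(x)$. Thus, for $t>0$,
\begin{equation}\label{eq:data}
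\int|f-f[p]|\,dx\le\int_t^\infty K_0+CS_2(t),\qquad\int h|f-f[p]|\,dx\le K_0(t)+CS(t).
\end{equation}
It follows that $e[p]$ is negligible and that its first component tends to $0$ pointwise. Set $\tilde p:=\min(p,C_0)\one_{t>t_0}$. By Lemma~\ref{lem:apriori}, $p-\tilde p$ is negligible and $\tilde p$ satisfies the first bound in \eqref{eq:class}. By \eqref{eq:lipf} and \eqref{eq:lipe}, $\tilde e:=e[\tilde p]$ is negligible and $\tilde e_1(t)\to0$. As $\tilde e$ is bounded, $|\tilde e|^2$ is negligible too.

Next,
$$\int xS(x)\tilde p(t-x)\,dx=\int K(y)\int_0^y\!\!\int_z^y\tilde p(t-x)\,dx\,dz\,dy\le\int SN=\tfrac{15}2V.$$
Together with \eqref{eq:1-G}, this gives
$$S*\tilde p-\MM[\tilde p]\le\ell\int S(x)N(x)\tilde p(t-x)\,dx\le\tfrac14\,S*\tilde p+\tfrac{15}{16}.$$
Hence $S*\tilde p\le\frac{31}{12}+\frac43\tilde e_1\le2.9$ on some half line $[t_1,\infty)$.

{\sl Step 2. A local inequality.} Let $q:=\tilde p-M$, let $I=[t,t']\subset[t_1,\infty)$, and let $p_I:=M+q\one_I$. Then $p_I\in\CC$. Indeed $N$ is affine with slope $5/2\ge M$, and $S*p_I\le S*(\tilde p\one_I)+M\le4$. Using \eqref{eq:lipe}, we compare $p_I$ with $\tilde p$ at times in $I$ and with $M$ at other times:
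$$|e[p_I](s)|\le\one_I(s)|\tilde e(s)|+C\int|q(s-y)|\,|\one_I(s)-\one_I(s-y)|\,\kappa(dy).$$
Now \eqref{eq:coer} and the Cauchy--Schwarz inequality yield
\begin{equation}\label{eq:local}
\int_t^{t'}q^2\le C\int\Bigl(\int_{t-y}^tq^2+\int_{t'-y}^{t'}q^2\Bigr)\kappa(dy)+C\int_t^{t'}|\tilde e|^2 .
\end{equation}

{\sl Step 3. Convergence.} For $A>0$ let $y_A:=\limsup_{t\to\infty}\int_t^{t+A}q^2$, which is finite since $q$ is bounded. Apply \eqref{eq:local} to $[t-u,t+A+u]$ and average over $u\in[0,A]$. For fixed $y$,
$$\frac1A\int_0^A\!\!\int_{t-u-y}^{t-u}q^2\,du=\frac1A\int_0^y\!\!\int_{t-z-A}^{t-z}q^2\,dz$$
has upper limit at most $y_A\,y/A$, and the same holds at the other end. We use this when $y\le A$. When $y>A$ we return to Step 2, where the boundary term is really the integral of $q^2$ over the symmetric difference of $I$ and $I-y$. That set lies in two intervals of length at most $3A$, so the upper limit is at most $6y_A$. By Fatou's lemma,
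$$y_A\le C\,y_A\int\min(1,y/A)\,\kappa(dy).$$
The integral tends to $0$ as $A\to\infty$, so $y_A=0$ for large $A$.

{\sl Step 4. Exponential case.} Here $\kappa$ has an exponential moment, so the right-hand side of \eqref{eq:local} is bounded uniformly in $I$. Hence $Y(t):=\int_t^\infty q^2\le C(1+|t|)$ on $\R$. Letting $t'\to\infty$ in \eqref{eq:local} gives $Y\le C(\kappa*Y-|\kappa|Y)+Ce^{-ct}$ on $[t_1,\infty)$, where $|\kappa|$ is the mass of $\kappa$. That is,
$$Y\le\kappa'*Y+Ce^{-ct},\qquad\kappa':=\frac{C\kappa}{1+C|\kappa|}.$$
As $|\kappa'|<1$, there is $\beta\in(0,c]$ with $\int e^{\beta y}\kappa'(dy)<1$. The finite quantity $\sup_{s\le t}e^{\beta s}Y(s)$ is then bounded independently of $t$.

In both cases $q$, and therefore $p-M$, is negligible. We conclude with \eqref{eq:data} and \eqref{eq:lipf}, applied with $p^*=M$.
\end{proof}

\subsection{Weak connectivity regime -- nonlinear stability}

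\begin{lemma}\label{lem:two}
Assume \eqref{eq:small}. For $p=M+q\in\CC$ and $e=e[p]$, there hold
$$\|S*q\|\le9\ell V\|q\|+\|e\|,\qquad\|q-K*q\|\le9\ell\|q\|+C\|e\|,$$
where $C$ depends only on $C_0$.
\end{lemma}

\begin{proof}
We write $f=f[p]$ and $n:=m-M=b*q$, so that $\|n\|\le\|q\|$. We have
\begin{equation}\label{eq:f-F}
f-F=S(x)\bigl[q(t-x)G+M(G-\bar G)\bigr],\qquad\|G(\cdot,x)-\bar G(x)\|\le\ell x\|q\|.
\end{equation}
In particular $\int|f-F|\,dx$ has $L^2$ norm at most $(1+M\ell V)\|q\|$.

{\sl Step 1. The mass equation.} Integrating \eqref{eq:f-F} in $x$ gives
$$S*q=e_1+\int S(x)(1-G)q(t-x)\,dx-M\int S(x)(G-\bar G)\,dx.$$
By \eqref{eq:1-G} and Minkowski's inequality, the last two terms have norm at most $(\frac{15}2+M)\ell V\|q\|$. This is the first estimate.

{\sl Step 2. The renewal equation.} From $q=e_2+\PP[p]-\PP[M]$ we get
\begin{equation}\label{eq:ren}
q(t)=\int K(x)G(t,x)q(t-x)\,dx+\rho(t),
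\end{equation}
where
$$\rho:=e_2+M\int K(G-\bar G)\,dx+\int\bigl(r(x,m)-r(x,M)\bigr)f\,dx+\int r(x,M)(f-F)\,dx.$$
The middle integral is bounded by $\ell|n|(1+e_1)\le\ell|n|+\ell C_0|e_1|$. Hence
$$\|\rho\|\le\bigl(M+1+M(1+M\ell V)\bigr)\ell\|q\|+C\|e\|\le3.3\,\ell\|q\|+C\|e\|.$$

It remains to estimate $\zeta(t):=\int K(x)(1-G)q(t-x)\,dx$, since $q-K*q=\rho-\zeta$. A direct use of \eqref{eq:1-G} would lose a factor $V$, so we exploit the sign of $1-G$. Multiply \eqref{eq:ren} by $q(t)$, integrate, and use $2Gq(t)q(t-x)\le q(t)^2+Gq(t-x)^2$. This gives
$$\iint K(x)(1-G)q(t-x)^2\,dx\,dt\le2\|q\|\,\|\rho\|.$$
On the other hand, $\int K(1-G)\,dx\le\ell\,S*m\le4\ell$ by \eqref{eq:class}. The Cauchy--Schwarz inequality then gives $\|\zeta\|^2\le8\ell\|q\|\|\rho\|$, whence $\|\zeta\|\le2\ell\|q\|+\|\rho\|$. Finally $\|q-K*q\|\le2\ell\|q\|+2\|\rho\|\le8.6\,\ell\|q\|+C\|e\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:relax}]
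Let $p=M+q\in\CC$. By \eqref{eq:bezout}, Plancherel's theorem, Lemma~\ref{lem:two} and $V\le\chi$,
$$\|q\|\le\|S*q\|+\chi\|q-K*q\|\le18\,\ell\chi\|q\|+C\|e[p]\|.$$
Since $18\ell\chi<9/10$, estimate \eqref{eq:coer} holds, and Proposition~\ref{prop:red} applies.
\end{proof}

\section{Beyond the weak connectivity regime}\label{sec:per}

\subsection{Response to a periodic input}

We only assume \eqref{H1} here. Let $\gamma\in(0,\ell)$, let $v$ be a small continuous $2\pi/\omega$-periodic function with mean zero, and let $W$ be its primitive with mean zero. With $\Gamma(t):=\gamma t+W(t)$ and the renewal measure $U$, define
\begin{equation}\label{eq:explicit}
p:=e^{-\Gamma}\,U*(\Gamma'e^\Gamma),\qquad f(t,x):=p(t-x)S(x)e^{\Gamma(t-x)-\Gamma(t)}.
\end{equation}
The measure $e^{-\gamma x}U(dx)$ is finite, so $p$ is positive, continuous and periodic. The identity $S*U=\one_{\R_+}$ gives $\int f\,dx=1$, and $K*U=U-\delta_0$ gives $\int hf\,dx=p-\Gamma'$. Hence $(f,p)$ is a periodic solution of the linear model with rate $h(x)+\gamma+v(t)$.

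We write $v(t)=\eta\,u(\omega t)$, where $u$ is real, $2\pi$-periodic, has mean zero and has an absolutely convergent Fourier series. We normalize it by $\hat u_1=1$. Let $\bar p$ be the mean of $p$ and $\hat p_k$ its Fourier coefficients. Set
$$\tilde K(z):=\int e^{-zx}K\,dx,\qquad\Phi(z):=\frac z{1-\tilde K(z)},\qquad R_\gamma(\omega):=\frac{\Phi(\gamma+i\omega)-\Phi(\gamma)}{i\omega}.$$
In the variable $\omega t$, formula \eqref{eq:explicit} applies the Fourier multiplier $(1-\tilde K(\gamma+ik\omega))^{-1}$ to $(\gamma+v)e^W$ and then multiplies by $e^{-W}$. This multiplier is bounded. It is continuous in $\omega>0$ uniformly in $k$, since it tends to $1$ as $|k|\to\infty$. Therefore $(p-\bar p)/\eta$ is an analytic function of $(\eta,u)$, including at $\eta=0$, with values in the algebra of absolutely convergent Fourier series. This function and its differential are continuous in $\omega$. Expanding $e^\Gamma=e^{\gamma t}(1+W+O(\eta^2))$, we find
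\begin{equation}\label{eq:lin}
\bar p=\Phi(\gamma)+O(\eta),\qquad\hat p_k/\eta\,\big|_{\eta=0}=R_\gamma(k\omega)\,\hat u_k\quad(k\ne0).
\end{equation}
We have $\Phi(\gamma)=(\int e^{-\gamma x}S)^{-1}\ge1$. The function $R_\gamma$ is bounded, and $R_\gamma\to R$ as $\gamma\to0$, uniformly away from $\omega=0$.

Suppose now that for all small $\eta>0$ we can solve
\begin{equation}\label{eq:loop}
v=s\;b*(p-\bar p),
\end{equation}
with $u$ bounded, with some delay distribution $b$, and with $s\to s_0\in(0,\ell)$ as $\eta\to0$. Then $m:=b*p$ stays within $O(\eta)$ of $\Phi(\gamma)\ge1$, and $\gamma+v=\gamma+s(m-\bar p)$ stays within $O(\eta)$ of $\gamma\in(0,\ell)$. For small $\eta$, the affine function $m\mapsto\gamma+s(m-\bar p)$ thus extends from the range of $m$ to a function $g$ as in Theorem~\ref{th:per}. Then \eqref{eq:explicit} solves \eqref{eq:model} with the rate $h+g(m)$, and it is not constant because $v$ is not. So it is enough to solve \eqref{eq:loop}.

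\subsection{Periodic solutions}

\begin{proof}[Proof of Theorem~\ref{th:per}]
Since $\ell\chi>1$, we can fix $\gamma$, as small as we wish, such that $\chi_\gamma:=\sup_{\omega>0}|R_\gamma(\omega)|>1/\ell$. We then choose an integer $n\ge3$ and a frequency $\omega>0$ such that
\begin{equation}\label{eq:choice}
(1-1/n)|R_\gamma(\omega)|>(1-2/n)\chi_\gamma>1/\ell.
\end{equation}
Take $0\le\psi\in C_c^\infty(0,\infty)$ with $\sum_{j\in\Z}\psi(y+2\pi j/\omega)=1$, and for $\vartheta\in\R$ set
$$b(y):=\frac\omega{2\pi}\,\psi(y)\sum_{|k|<n}\Bigl(1-\frac{|k|}n\Bigr)e^{ik(\omega y+\vartheta)}.$$
The sum is a Fej\'er kernel, so $b$ is a probability density, and $\hat b(k\omega)=(1-|k|/n)_+e^{ik\vartheta}$. For $u$ a trigonometric polynomial of degree less than $n$, equation \eqref{eq:loop} becomes
$$\hat u_k=s\,(1-k/n)\,e^{ik\vartheta}\,\hat p_k/\eta,\qquad1\le k<n,$$
with unknowns $(s,\vartheta,\hat u_2,\dots,\hat u_{n-1})$. By \eqref{eq:lin}, at $\eta=0$ it has the solution
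$$s_0e^{i\vartheta_0}=\frac1{(1-1/n)R_\gamma(\omega)},\qquad\hat u_2=\dots=\hat u_{n-1}=0,$$
and $0<s_0<\ell$ by \eqref{eq:choice}. The Jacobian at this point is block diagonal. The first block is invertible because $(s,\vartheta)$ are polar coordinates. The other blocks are the multiplications by $1-s_0(1-k/n)e^{ik\vartheta_0}R_\gamma(k\omega)$, $k\ge2$, which are nonzero by \eqref{eq:choice}. The implicit function theorem solves \eqref{eq:loop} for small $\eta$.
\end{proof}

\begin{remark}\label{rem:counter}\rm
The factor $20$ in \eqref{eq:crit} cannot be replaced by $1$. For $h\equiv1$ we have $R\equiv1$, so $\chi=1$. For $h_1:=1+\frac12\one_{x>1}$, an integration by parts gives
$$\Re R(\omega)=1-\frac{\sin\omega}{2e\,\omega}+O(\omega^{-2}),$$
so $\chi(h_1)>1$. Fix $\ell<1$ larger than $1/2$ and $1/\chi(h_1)$, and apply the above construction to $h_1$ with $\gamma$ and $\eta$ small. The mean interval of $h_1$ is less than $1$, so the periodic solution satisfies $m>1$ and $g(m)+\frac12<\ell m$. It therefore also solves \eqref{eq:model} with the rate
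$$1+g(m)\one_{x\le1}+\min\{\ell m,\,g(m)+\tfrac12\}\one_{x>1}.$$
This rate is nondecreasing in both variables, $\ell$-Lipschitz in $m$, and equal to $1$ at $m=0$. Hence $\ell_*(1)<1$.
\end{remark}

\section{Case of a nondecreasing firing rate}\label{sec:reg}

\subsection{The order of the critical connectivity}

\begin{proof}[Proof of Theorem~\ref{th:sharp}\,{\rm(i)}]
By \eqref{eq:crit}, it suffices to show that $\chi$ is comparable to $\sigma^{-2}$. Lemma~\ref{lem:chi} gives $2\chi\ge(2\pi^2\sigma^2)^{-1}$.

For the upper bound, consider the mean residual life $u:=S_2/S$. It is nonincreasing because $h$ is nondecreasing, and $u(0)=1$. Integrating $(S_2^2/S)'=Ku^2-2S_2$ gives the classical identity $\sigma^2=\int Ku^2$. In particular $\sigma\le1$ and $V\le1$, so $|R|\le2$ for $|\omega|\le1/2$ by Lemma~\ref{lem:chi}.

Let $x\in J_y:=[y,y+u(y)/2]$. Then $S_2(x)\ge S_2(y)/2$. Since $S_2=Su$ with both factors nonincreasing, we get $S(x)\ge S(y)/2$ and $u(x)\ge u(y)/2$. Consequently $K(x)\ge K(y)/2$, and also $y\in[x-u(x),x]$, which implies $\int\one_{x\in J_y}u(y)^{-1}dy\le1$ for every $x$. For $|\omega|\ge1/2$ and any interval $J$ of length at most $1/2$, we have $\int_J(1-\cos\omega x)\,dx\ge c|J|^3$. Therefore
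$$\Re(1-\hat K(\omega))\ge\int_0^\infty\frac{K(y)}{2u(y)}\int_{J_y}(1-\cos\omega x)\,dx\,dy\ge\frac c{16}\,\sigma^2,$$
and $|R(\omega)|\le C\sigma^{-2}$.
\end{proof}

\subsection{Regular neurons -- relaxation up to the sharp threshold}

From now on $K$ is log-concave and $\sigma$ is small. We use two facts from \cite[Section 5]{LV}: a real log-concave random variable $Z$ with mean $0$ and variance $1$ has a density bounded by $1$, and $\mathbb P(|Z|>t)\le e^{1-t}$. They apply to $Z=(T-1)/\sigma$. In particular $S(x)\le e^{2-x}$ and $V\le1$, and, uniformly for $\omega$ in bounded sets,
\begin{equation}\label{eq:taylor}
\hat K(\omega)=e^{-i\omega}\bigl(1-\tfrac12\sigma^2\omega^2+O(\sigma^3)\bigr).
\end{equation}
We also need the standard bound
\begin{equation}\label{eq:gap}
1-|\hat K(\omega)|\ge c\min(1,\sigma^2\omega^2).
\end{equation}
To see it, let $Z'$ be an independent copy of $Z$ and $\xi:=\sigma|\omega|$. The variable $Z-Z'$ has density at most $1$ and lies in $[-2,2]$ with probability at least $1/2$. The set of $y\in[-2,2]$ with $\operatorname{dist}(\xi y,2\pi\Z)<\min(1,\xi)/16$ has measure at most $1/4$. Hence $1-|\hat K|^2=\E(1-\cos\xi(Z-Z'))\ge\frac14(1-\cos(\min(1,\xi)/16))$.

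\begin{proof}[Proof of Theorem~\ref{th:sharp}\,{\rm(ii)(a)}]
For small $\sigma$, \eqref{eq:small} holds, and by Proposition~\ref{prop:red} it suffices to prove \eqref{eq:coer}. Let $p=M+q\in\CC$ with $q\ne0$, and keep the notation of Lemma~\ref{lem:two}. With the constant $C=C(C_0)\ge1$ of that lemma, we show that
\begin{equation}\label{eq:contra}
C\|e\|\le\sigma^3\|q\|
\end{equation}
is impossible when $\sigma\le\sigma_0(\lambda)$, which proves \eqref{eq:coer}. So assume \eqref{eq:contra}, and set $\delta:=\lambda/2$. The symbols $O$ and $o$ refer to $\sigma\to0$. They depend only on $\lambda$, and in particular not on $C_0$. We have $\ell=O(\sigma^2)$, $M=1+O(\sigma^2)$ by \eqref{eq:M}, and, by Lemma~\ref{lem:two},
\begin{equation}\label{eq:almost}
\|S*q\|+\|q-K*q\|=O(\sigma^2)\|q\|.
\end{equation}
We shall estimate from above and from below the entropy dissipation
$$\DD:=\langle\phi,\,q-K*q\rangle,\qquad\phi(t):=\varphi(p(t)),\qquad\varphi(z):=\log\frac{z+\delta}{M+\delta}.$$
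Note that $\varphi$ is $1/\delta$-Lipschitz on $\R_+$, so that $|\phi|\le|q|/\delta$.

{\sl Step 1. Concentration of the spectrum.} Let $\nu$ be the probability measure proportional to $|\hat q(\omega)|^2d\omega$. By \eqref{eq:almost}, $\int(|\hat S|^2+|1-\hat K|^2)\,d\nu=O(\sigma^4)$. By \eqref{eq:gap}, $\nu(|\omega|>A)=O(A^{-4})$ for $A\le1/\sigma$, so these measures are tight as $\sigma\to0$. Moreover $\hat S\to(1-e^{-i\omega})/(i\omega)$ locally uniformly. Hence every limit point of $\nu$ is carried by $\Lambda:=2\pi\Z\setminus\{0\}$.

{\sl Step 2. Rewriting the dissipation.} Define
$$j(s,x):=r(x,m(s+x))\,G(s+x,x)\,p(s),\qquad\bar j(x):=r(x,M)\bar G(x)M.$$
Then $\int_0^yj(s,x)\,dx=p(s)(1-G(s+y,y))$, and therefore
$$q-K*q-e_2=\PP[p]-K*p=\int S(x)j(t-x,x)\,dx-\int K(y)\int_0^yj(t-y,x)\,dx\,dy.$$
The last expression vanishes when $j$ is replaced by $\bar j$. Testing against $\phi$ gives
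$$\DD=\langle\phi,e_2\rangle+\iint K(y)\int_0^y(j-\bar j)(s,x)\bigl[\phi(s+x)-\phi(s+y)\bigr]dx\,dy\,ds.$$

We first replace $\phi(s+y)$ by $\phi(s)$. We have
$$\int_0^y|j-\bar j|\,dx\le\ell N(y)|q(s)|+M\ell(1+\ell My)\int_0^y|n(s+x)|\,dx,$$
and this has $L^2(ds)$ norm $O(\ell)(1+y^2)\|q\|$. Also, by \eqref{eq:almost},
$$\int K(y)\|\phi(\cdot+y)-\phi\|^2dy\le2\delta^{-2}\langle q,q-K*q\rangle=O(\sigma^2)\|q\|^2.$$
Since $\E T^4=O(1)$, the replacement costs $O(\sigma^3)\|q\|^2$. After it, the contribution of $\bar j$ vanishes upon integration in $s$.

Next we replace $G(s+x,x)$ by $\bar G(x)$ in $j$. The error is at most
$$\frac\ell\delta\iint S(x)\,m(s+x)p(s)\,|G-\bar G|\,\bigl(|q(s+x)|+|q(s)|\bigr)dx\,ds.$$
We use $m(s+x)p(s)\le M^2+M|n(s+x)|+M|q(s)|+|n(s+x)q(s)|$. For the constant term we apply the $L^2$ bound in \eqref{eq:f-F}, and for the three others we apply $|G-\bar G|\le\ell N(x)$. For the last term we also use that $\int SN|q(t-x)|\,dx$ and $\int SN|n(s+x)|\,dx$ are $O(1)$ uniformly in $t$ and $s$, by \eqref{eq:class} and $S\le e^{2-x}$. Each term contributes $O(\ell^2)\|q\|^2$. Altogether,
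\begin{equation}\label{eq:D}
\DD=\int S(x)\bar G(x)\int r(x,m(s+x))\,p(s)\bigl[\phi(s+x)-\phi(s)\bigr]ds\,dx+O(\sigma^3)\|q\|^2.
\end{equation}

{\sl Step 3. Upper bound.} Fix $x$, write $r(z)=r(x,z)$, and let $\Xi(z):=\int_M^zr(y)\,y\varphi'(y)\,dy$. For any numbers $\mu,z_0,z_1\ge0$,
\begin{align*}
r(\mu)z_0\bigl(\varphi(z_1)-\varphi(z_0)\bigr)&\le\int_{z_0}^{z_1}r(\mu)\,z\varphi'(z)\,dz\\
&=\Xi(z_1)-\Xi(z_0)+\int_{z_0}^{z_1}\bigl(r(\mu)-r(z)\bigr)z\varphi'(z)\,dz.
\end{align*}
As $r$ is nondecreasing, the last integral is largest when $z_1=\mu$. As $0\le z\varphi'\le1$, it is then at most $\ell(\mu-z_0)^2/2$. We take $\mu=m(s+x)$, $z_0=p(s)$ and $z_1=p(s+x)$. The terms in $\Xi$ cancel upon integration in $s$, so the inner integral in \eqref{eq:D} is at most $\frac\ell2\|n(\cdot+x)-q\|^2$. Since $0\le\bar G\le1$, we obtain from \eqref{eq:almost}
\begin{equation}\label{eq:up}
\DD\le\frac\ell2\bigl(\|n\|^2+\|q\|^2\bigr)-\ell\langle n,S*q\rangle+O(\sigma^3)\|q\|^2\le\bigl(\ell+O(\sigma^3)\bigr)\|q\|^2.
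\end{equation}

{\sl Step 4. An approximate primitive of $q$.} Let $Q:=w*q$ with $w(x):=(\frac12-x)\one_{[0,1]}(x)$. The function $Q$ is Lipschitz with compact support, and $\|Q\|_\infty=O(1)$ by \eqref{eq:class}. The function
$$i\omega\hat w(\omega)=\frac{1+e^{-i\omega}}2-\frac{1-e^{-i\omega}}{i\omega}$$
is continuous, bounded by $2$, and equal to $1$ on $\Lambda$. Step 1 thus gives
$$\|Q'-q\|=o(1)\|q\|,\qquad\|Q\|^2\le\Bigl(\frac1{4\pi^2}+o(1)\Bigr)\|q\|^2.$$
Because $\int Q'Q^2=0$, the cubic quantity $\int qQ^2=\int(q-Q')Q^2$ is $o(1)\|q\|^2$. Hence
\begin{equation}\label{eq:cubic}
\int(p+\delta)Q^2\,dt\le\Bigl(\frac{1+\delta}{4\pi^2}+o(1)\Bigr)\|q\|^2.
\end{equation}

{\sl Step 5. Lower bound.} Write $P:=p(t)+\delta$ and $P_x:=p(t-x)+\delta$. A translation in $t$ gives
$$\DD=\iint K(x)\Bigl[P_x\log\frac{P_x}P-P_x+P\Bigr]dt\,dx.$$
By convex duality, the bracket is at least $(P_x-P)\psi-P(e^\psi-1-\psi)$ for every real $\psi$. We choose $\psi:=4\pi^2(x-1)Q(t)$. Since $\|Q\|_\infty=O(1)$ and $Z$ has exponential tails,
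$$\int K(x)(e^\psi-1-\psi)\,dx\le(1+o(1))\,8\pi^4\sigma^2Q(t)^2.$$
By \eqref{eq:cubic}, the second term therefore subtracts at most $2\pi^2\sigma^2(1+\delta+o(1))\|q\|^2$.

Since $\E(T-1)=0$, the first term contributes
$$4\pi^2\langle Q,k*q\rangle=4\pi^2\|q\|^2\int\Re\bigl(\overline{\hat w}\,\hat k\bigr)d\nu,\qquad k(x):=(x-1)K(x).$$
Now $\hat k(\omega)=e^{-i\omega}\,\E\bigl[(T-1)(e^{-i\omega(T-1)}-1)\bigr]$. So $|\hat k|\le\sigma^2|\omega|$, and $\sigma^{-2}\hat k\to-i\omega e^{-i\omega}$ locally uniformly. Thus $\sigma^{-2}\overline{\hat w}\hat k$ is bounded by $2$ and converges locally uniformly to a continuous function equal to $1$ on $\Lambda$. By Step 1, the first term contributes $(4\pi^2+o(1))\sigma^2\|q\|^2$. We conclude that
$$\DD\ge2\pi^2\sigma^2\bigl(1-\delta-o(1)\bigr)\|q\|^2.$$
For small $\sigma$ this contradicts \eqref{eq:up}, because $\ell\le2\pi^2\sigma^2(1-2\delta)$.
\end{proof}

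\subsection{Regular neurons -- periodic solutions without delay}

\begin{proof}[Proof of Theorem~\ref{th:sharp}\,{\rm(ii)(b)}]
Fix $\xi_0>0$ such that $\Re\,(2\pi^2+i\xi)^{-1}>(2\pi^2(1+\lambda))^{-1}$ for $|\xi|\le\xi_0$, and let $\Omega:=\{2\pi+\xi\sigma^2:\ |\xi|\le\xi_0\}$. Uniformly for $\omega\in\Omega$, we have
$$\sigma^2R(\omega)=\frac1{2\pi^2+i\xi}+o(1),\qquad\sup_{k\ge2}\sigma^2|R(k\omega)|\le\frac{1+o(1)}{8\pi^2}.$$
The first relation follows from \eqref{eq:taylor}. The second follows from \eqref{eq:taylor} for bounded $k$ and from \eqref{eq:gap} for large $k$. Taking $\sigma$ small, and then $\gamma$ small, we obtain
\begin{equation}\label{eq:dom}
\Re R_\gamma(\omega)>\max\Bigl\{\frac1\ell,\ \sup_{k\ge2}|R_\gamma(k\omega)|\Bigr\},\qquad\forall\,\omega\in\Omega,
\end{equation}
and $\Im R_\gamma$ has opposite signs at the two ends of $\Omega$.

With the notation of Section~\ref{sec:per}, consider the equations
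$$\hat u_k\,\Re(\hat p_1/\eta)=\hat p_k/\eta,\qquad k\ge2,$$
for the unknown $(\hat u_k)_{k\ge2}\in\ell^1$. At $\eta=0$ they are linear, and by \eqref{eq:lin} and \eqref{eq:dom} they define an invertible operator, uniformly in $\omega\in\Omega$. The implicit function theorem gives a solution for small $\eta$, which is continuous in $(\eta,\omega)$ and vanishes at $\eta=0$. Along this solution $\hat p_1/\eta\to R_\gamma(\omega)$ uniformly on $\Omega$. By the intermediate value theorem, there is $\omega\in\Omega$ for which $\hat p_1$ is real. Then \eqref{eq:loop} holds with $b=\delta_0$ and $s=\eta/\hat p_1$. By \eqref{eq:dom}, $s$ stays in a compact subset of $(0,\ell)$ as $\eta\to0$, which is all that the construction of $g$ after \eqref{eq:loop} requires.
\end{proof}

\end{document}
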